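# Semistability of relatively hyperbolic groups is decided at the cut points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a one-ended finitely generated group, hyperbolic relative to one-ended subgroups. We prove that $G$ is semistable at infinity if and only if the stabilizer of each boundary point with infinitely many complementary components is semistable in $G$. This extends theorems of Mihalik–Swenson and Haulmark–Mihalik. We also settle the Mihalik–Swenson conjecture. A finitely generated group that is hyperbolic relative to semistable subgroups is semistable exactly when it is one-ended or finitely presented.

## 1. Results

Throughout, $G$ is finitely generated and $\mathcal P$ is a finite collection of finitely generated proper subgroups.

For a graph $\Gamma$, let $\Gamma[N]$ be the complex obtained by attaching a 2-cell to every closed edge path of length at most $N$. Following [M1], $G$ is *semistable* if, for a Cayley graph $\Gamma$ and some $N$, any two proper rays converging to the same end are properly homotopic in $\Gamma[N]$. For finitely presented groups this is the usual notion.

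Let $P\le G$ be finitely generated, with Cayley graph $\Gamma_P\subset\Gamma$. We call $P$ *semistable in $G$* if, for some $N$, any two proper rays in $\Gamma_P$ converging to the same end of $\Gamma_P$ are properly homotopic in $\Gamma[N]$. This holds if either $P$ or $G$ is semistable. Mihalik uses a similar relative notion; see [M2].

By the usual quasi-isometry argument, both properties can be tested in any connected locally finite graph with a free cocompact $G$-action, using a connected $P$-cocompact subgraph. Only $N$ changes.

### Previous results

Let $G$ be hyperbolic relative to $\mathcal P$. The best results I know are the following; both are recorded in the survey [M2].

* **Mihalik–Swenson [MS].** If $G$ and all $P\in\mathcal P$ are one-ended and $\partial(G,\mathcal P)$ has no cut point, then $G$ is semistable.
* **Haulmark–Mihalik [HM, Theorem 1.5]**, extending Hruska–Ruane [HR]. If $G$ is finitely presented and all $P\in\mathcal P$ are semistable, then $G$ is semistable.

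Mihalik and Swenson conjectured the second statement for all finitely generated $G$. This is Conjecture 2.1 of the published version of [MS], restated as [HM, Conjecture 1.2].

### New results

The *edge groups at $P$* are the edge groups adjacent to $P$ in the maximal peripheral splitting (§3).

**Theorem A.** *Let $G$ be one-ended and hyperbolic relative to a collection $\mathcal P$ of one-ended subgroups. Suppose that each $P\in\mathcal P$, with fixed point $p\in\partial(G,\mathcal P)$, satisfies at least one of the following.*

* *(a) $P$ is semistable in $G$.*
* *(b) $\partial(G,\mathcal P)-\{p\}$ has finitely many components.*
* *(c) For some edge group $H$ at $P$, the group $P$ is generated by elements $s$ such that $H\cap sHs^{-1}$ contains an infinite finitely generated subgroup.*

*Then $G$ is semistable.*

Since (a) is necessary, this gives the criterion in the abstract. The theorem of [MS] is the case in which every complement in (b) is connected. Conditions (b) and (c) involve no semistability assumption. For example, (c) allows $P$ to be any HNN extension of $H$ over an infinite finitely generated subgroup.

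**Theorem B.** *Let $G$ be hyperbolic relative to $\mathcal P$. Suppose either that $G$ is finitely presented, or that $G$ is one-ended and all $P\in\mathcal P$ are accessible. Then $G$ is semistable if and only if every $P\in\mathcal P$ is semistable in $G$.*

**Theorem C.** *Let $G$ be hyperbolic relative to semistable subgroups. Then $G$ is semistable if and only if it is one-ended or finitely presented.*

Thus the conjecture holds for all one-ended groups. As literally stated, it fails for groups with infinitely many ends. Indeed, $A=(\mathbb Z/2\wr\mathbb Z)\times\mathbb Z$ is semistable by [CM] and is not finitely presented, so $A*\mathbb Z$ is a counterexample.

Some hypothesis at the cut points is needed in Theorem A.

**Proposition D.** *There is a one-ended finitely generated group, hyperbolic relative to a one-ended proper subgroup, that is not semistable.*

I do not know whether accessibility can be dropped from Theorem B.

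The method is to restate semistability as an extension property for sections of covering spaces. A section given near infinity is extended inward by a finite induction, so no infinite homotopies have to be assembled. The theorems of [MS] and [HM] are not used.

## 2. Covers and sections

Graphs are locally finite. We write $Z-C$ for the graph obtained from $Z$ by deleting the vertices in $C$ and their incident edges.

An *$N$-cover* of $Z$ is a covering graph with trivial monodromy along all closed paths of length at most $N$. Equivalently, it is a covering of $Z[N]$. It is trivial over each connected subgraph with at most $N$ vertices, and over each ball of radius $R$ if $N\ge 2R+1$.

A *section* over a subgraph $Z'$ chooses a point in the fibre over each vertex of $Z'$, compatibly with transport along the edges of $Z'$. A *section at infinity* is a section $\sigma$ over $Z-E$ for some finite $E$. We say that $\sigma$ *extends over $Z'$* if some section over $Z'$ agrees with $\sigma$ at all but finitely many vertices of $Z'$. An extension is unique on each infinite component of $Z'$.

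Let $Y$ be a connected one-ended graph, $C$ a finite set of vertices, and $r$ a proper edge ray in $Y-C$. Put
$$\Pi=\pi_1\big((Y-C)[N],r(0)\big).$$
For finite $D\supset C$, let $\Lambda(D)\le\Pi$ consist of the classes $r[0,t]\cdot\alpha\cdot r[0,t]^{-1}$, where the loop $\alpha$ and the tail $r[t,\infty)$ lie in $Y-D$. The standard Mittag-Leffler criterion [Ge, 16.1.2] says that $Y[N]$ is semistable if and only if, for each $C$, the decreasing family $\Lambda(D)$ is eventually constant.

**Lemma 2.1.** *$Y[N]$ is semistable if and only if for each finite $C$ there is a finite $D\supset C$ such that every section at infinity of every $N$-cover of $Y-C$ extends over $Y-D$.*

*Proof.* It suffices to consider finite sets $C\subset D\subset E$ with connected complements. Transport along $r$ identifies the sections over $Y-D$ with the points of the fibre over $r(0)$ fixed by $\Lambda(D)$, and likewise for $E$. So if $\Lambda(D)=\Lambda(E)$, all sections over $Y-E$ extend over $Y-D$.

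Conversely, the cover corresponding to $\Lambda(E)$ has a point with stabilizer exactly $\Lambda(E)$. If the associated section extends over $Y-D$, then $\Lambda(D)=\Lambda(E)$. ∎

The next proof adapts the countability argument familiar for $\varprojlim^1$ [Gr].

**Lemma 2.2.** *Let $Y'\subset Y$ be a connected one-ended subgraph in which any two proper rays are properly homotopic in $Y[N]$. For each finite $C$ there is a finite $D\supset C$ such that every section at infinity of every $N$-cover of $Y-C$ extends over $Y'-D$.*

*Proof.* Take $r$ in $Y'-C$. Define $\Lambda'(D)\le\Lambda(D)$ using only loops in $Y'-D$. We claim that some $D$ satisfies $\Lambda'(D)\subset\Lambda(E)$ for all finite $E\supset C$.

Otherwise there are an exhaustion $D_1\subset D_2\subset\cdots$ and elements $a_i\in\Lambda'(D_i)-\Lambda(D_{i+1})$. Represent $a_i$ by a loop $\alpha_i\subset Y'-D_i$ at $r(t_i)$, where $t_1<t_2<\cdots$ and $r[t_i,\infty)$ misses $D_i$. For $\epsilon\in\{0,1\}^{\mathbb N}$, insert into $r$ the loops $\alpha_i$ with $\epsilon_i=1$. This gives a proper ray $r_\epsilon$ in $Y'$.

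Choose a proper homotopy from $r_\epsilon$ to $r$, with tracks $\gamma_t$ from $r_\epsilon(t)$ to $r(t)$. For large $t$, the loop $r_\epsilon[0,t]\cdot\gamma_t\cdot r[0,t]^{-1}$ represents an element $g_\epsilon\in\Pi$ independent of $t$. The tracks leave every compact set, so
$$g_\epsilon\in a_1^{\epsilon_1}\cdots a_i^{\epsilon_i}\,\Lambda(D_{i+1})\qquad\text{for all }i.$$
Since $\Pi$ is countable, $g_\epsilon=g_{\epsilon'}$ for some $\epsilon\neq\epsilon'$. At the first index $i$ where they differ we get $a_i\in\Lambda(D_{i+1})$. This contradiction proves the claim.

Enlarge $D$ so that $Y'-D$ is connected. A section $\sigma$ over $Y-E$ gives a point of the fibre fixed by $\Lambda(E)$, hence by $\Lambda'(D)$. The resulting section over $Y'-D$ agrees with $\sigma$ on the infinite component of $Y'-(D\cup E)$, which is cofinite in $Y'$. ∎

## 3. A tree of graphs

In §§3–6, $(G,\mathcal P)$ is as in Theorem A. Hyperbolic groups are known to be semistable (see [M2]), so assume $\mathcal P\ne\emptyset$. The boundary $M=\partial(G,\mathcal P)$ is connected [B2, §10]. A *block* is a maximal nontrivial subcontinuum of $M$ that is not separated by any cut point of $M$.

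**Theorem 3.1** (Bowditch [B1]; Dasgupta–Hruska [DH, Theorems 1.1, 1.2 and §2.2]). *Join each block to the parabolic points it contains. The resulting bipartite graph $T$ is a tree with finitely many $G$-orbits of edges. Its edge stabilizers are infinite and finitely generated. For each block $v$, the stabilizer $G_v$ is finitely generated and hyperbolic relative to representatives of the incident edge stabilizers. Its boundary is $v$, a continuum without cut points.*

In [DH] the point vertices are just the cut points, all of which are parabolic. Each other parabolic point lies in exactly one block, and we have added it as a leaf.

Two blocks containing $p$ are separated by $p$. So (b) implies that $p$ has finite valence in $T$, and hence that the edge groups at $P$ have finite index in $P$. **Thus (b) implies (c).**

### The graph $Y$

Choose finite generating sets in the graph of groups $G\backslash T$ so that each vertex generating set contains the incident edge generating sets. The usual tree-of-spaces construction gives a connected locally finite graph $Y$ with a free cocompact $G$-action. It consists of the following pieces.

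* Each vertex $u$ of $T$ contributes a Cayley graph $Y_u$ of $G_u$.
* Each edge $e=uw$ has a Cayley graph $Y_e$ of $G_e$, with copies $Y_e^u\subset Y_u$ and $Y_e^w\subset Y_w$. Corresponding vertices of these copies are joined by edges called *rungs*.

The subgraphs $Y_e^u$ form a locally finite family of coset graphs in $Y_u$. We identify subsets of $Y_e$ with their copies.

**Lemma 3.2.** *Let $\sigma$ be a section at infinity of an $N$-cover of $Y-C$, with $N\ge4$. Let $e=uw$, and let $K\subset Y_e$ be a finite set such that the rungs over $Y_e-K$ miss $C$. If $\sigma$ extends over $Y_e^u-K$, then it extends over $Y_e^w-K$. Any extensions on the two sides are compatible along all rungs over infinite components of $Y_e-K$.*

*Proof.* Squares have trivial monodromy, so transport along rungs carries sections to sections. Since $\sigma$ is compatible with all but finitely many rungs, transport carries extensions of $\sigma$ to extensions of $\sigma$. Now use uniqueness on infinite components. ∎

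### Cusped graphs

For a block $v$, attach a combinatorial horoball $B_e$ to each $Y_e^v$. This gives a locally finite hyperbolic graph $X_v\supset Y_v$ with boundary $v$ [GM]. We use the following standard facts about cusped spaces [B2, GM].

* **(H1)** The horoballs form a locally finite, uniformly quasiconvex family. Each has exactly one limit point, and distinct horoballs have distinct limit points.
* **(H2)** Every point of $\partial X_v$ is a limit of vertices of $Y_v$.
* **(H3)** Nearest-point projection to a horoball is coarsely Lipschitz. It sends every other horoball to a set of uniformly bounded diameter.

For a parabolic point $p$, the components $Z_e$ of $Y-Y_p$ correspond to the edges $e$ at $p$.

**Lemma 3.3.** *There are $\lambda\ge1$ and a retraction $\pi:Y\to Y_p$ sending vertices to vertices and edges to paths of length at most $\lambda$. It collapses the rungs at $Y_p$ and maps each $Z_e$ into $Y_e^p$.*

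*Proof.* Let $e=pv$. Nearest-point projection $X_v\to B_e$ sends the vertices of $Y_v$ into $Y_e^v$ and fixes those of $Y_e^v$. For each other edge $e'$ at $v$, send the whole component of $Y-Y_v$ behind $e'$ to the image of one vertex of $Y_{e'}^v$.

By (H3), adjacent vertices of $Z_e$ have images at bounded distance in $X_v$. By local finiteness and cocompactness, these images are at bounded distance in $Y_e^v$. Extend over edges by geodesics of $Y_e^v$, and identify $Y_e^v$ with $Y_e^p$. The bound is uniform because there are finitely many orbits of edges. ∎

## 4. Extending over a peripheral subgroup

Fix a parabolic point $p$, with stabilizer $P$. For finite $K\subset Y_p$, call a section at infinity *$K$-regular* if it extends over $Y_e^p-K$ for every edge $e$ at $p$. For all but finitely many $e$, this extension is just the restriction of the given section. Consider three properties.

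* **(E)** There is $N$ such that for each finite $C\subset Y$ there is a finite $D$ with this property: every section at infinity of an $N$-cover of $Y-C$ extends over $Y_p-D$.
* **(R)** There is $N$ such that for each finite $K\subset Y_p$ there is a finite $D$ with this property: every $K$-regular section at infinity of an $N$-cover of $Y_p-K$ extends over $Y_p-D$.
* **(F)** For each finite $K\subset Y_p$ there is $N$ such that every $K$-regular section at infinity of an $N$-cover of $Y_p$ extends over all of $Y_p$.

Each property is invariant under $G$ and persists when $N$ is increased.

**Lemma 4.1.** *Condition (a) implies (E), and condition (c) implies (R).*

*Proof.* The first assertion is Lemma 2.2.

Assume (c). Identify the vertices of $Y_p$ with $P$ so that the translates $g\Gamma_H$ of a Cayley graph of $H$ are among the graphs $Y_e^p$. Choose finitely many generators $s$ of $P$ as in (c). For each, choose a path $w_s$ in $Y_p$ from $1$ to $s$, and an infinite subgroup $J_s\le H\cap sHs^{-1}$ with a finite generating set.

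We fix two finite families of closed paths.

1. For each generator $j$ of $J_s$, take a path from $1$ to $j$ in $\Gamma_H$, then $jw_s$, then a path from $js$ to $s$ in $s\Gamma_H$, then $w_s^{-1}$.
2. Close up each edge of $Y_p$ at $1$ by translates of the paths $w_s^{\pm1}$.

Let $N$ bound the lengths of these paths.

Let $\sigma$ be a $K$-regular section at infinity of an $N$-cover of $Y_p-K$, with extensions $\sigma_{gH}$ over $g\Gamma_H-K$. Put $\tau(g)=\sigma_{gH}(g)$ for $g\notin K$. Then $\tau=\sigma$ outside a finite set.

Let $K'$ be the $N$-neighbourhood of $K$. Call $g\notin K'$ *$s$-good* if $gw_s$ transports $\tau(g)$ to $\tau(gs)$. All but finitely many $g$ are $s$-good. If $g,gj\notin K'$, the first family shows that $g$ is $s$-good exactly when $gj$ is. So $g$ is $s$-good whenever it lies in an infinite component of $g\Gamma_{J_s}-K'$, where $\Gamma_{J_s}$ is the Cayley graph of $J_s$.

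Each $J_s$ is infinite, and only finitely many of its cosets meet $K'$. Hence every $g$ outside some finite set $K''\supset K'$, depending only on $K$, is $s$-good for all $s$. By the second family, $\tau$ is a section outside the $N$-neighbourhood of $K''$. ∎

**Lemma 4.2.** *Each of (E) and (R) implies (F).*

*Proof.* Fix $K$. It suffices to find $N$ and a finite $D\subset Y_p$ such that every $K$-regular section at infinity of an $N$-cover of $Y_p$ extends over $Y_p-D$. Indeed, $Y_p$ is one-ended, so we may enlarge $D$ to make $Y_p-D$ connected. Choose a finite connected induced subgraph $S'$ containing $D$ and its neighbours, with $S'-D$ connected. If also $N\ge|S'|$, the cover is trivial over $S'$, and the section over $S'-D$ extends over $S'$.

Under (R), such $N$ and $D$ exist by definition.

Assume (E), with constant $N_0$. Put $\mu=\lambda N_0$, and let $C$ be the $\mu$-neighbourhood of $K$ in $Y_p$. Choose a finite connected induced subgraph $S\subset Y_p$ containing $C$, and let $N\ge\max(\mu,|S|)$.

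Let $W$ be an $N$-cover of $Y_p$ with a $K$-regular section at infinity $\sigma$. Write $\sigma_e$ for an extension over $Y_e^p-K$. Trivialize $W$ over $S$, with fibre $F$, and fix $f_0\in F$.

For each edge $e$ at $p$, modify $W|Y_e^p$ as follows. Along each edge from a vertex in $K$ to a vertex $y\notin K$, redefine transport to be the permutation of $F$ that exchanges $f_0$ with $\sigma_e(y)$ and fixes everything else. Call the new cover $W_e$. Assigning the value $f_0$ on $K$ extends $\sigma_e$ to a section $\sigma'_e$ of $W_e$ over all of $Y_e^p$.

We check that $W_e$ is a $\mu$-cover. A closed path missing $K$ has unchanged monodromy. A closed path of length at most $\mu$ that meets $K$ lies in $S$. Along each of its excursions outside $K$, the section $\sigma_e$ is constant in our trivialization. So the permutations at the two ends of the excursion cancel.

Define a cover $W^*$ of $Y$ by taking $W$ over $Y_p$, the pullback $\pi^*W_e$ over each $Z_e$, and the identity along the rungs at $Y_p$. Consider a closed path of length at most $N_0$ in $Y-C$.

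* If it lies in some $Z_e$, its monodromy is trivial because $W_e$ is a $\mu$-cover.
* Otherwise it meets $Y_p-C$. Its image under $\pi$ then has length at most $\mu$ and misses $K$. Its monodromy equals that of this image in $W$, which is trivial.

So $W^*$ restricts to an $N_0$-cover of $Y-C$. The section $\sigma$ and the sections $\pi^*\sigma'_e$ are compatible along all but finitely many rungs, so together they give a section at infinity of $W^*$. By (E), $\sigma$ extends over $Y_p-D$, where $D$ depends only on $C$. ∎

## 5. A pushing lemma

This section proves a variant of the "double dagger" condition of Bestvina–Mess [BM] and Dahmani–Groves [DGr], which also underlies [MS]. Our edge groups need not be one-ended, so we allow paths to jump across horoballs and control the jumps.

Fix a block $v$. Write $\Gamma=Y_v$, $\Gamma_e=Y_e^v$ and $X=X_v$. Identify the vertices of $\Gamma$ with $G_v$. Let $d$ be the metric of $X$, let $(\cdot|\cdot)$ be its Gromov product, and let $\delta$ be a constant for the four-point inequality.

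By (H2), there are $u,u'\in G_v$, near distinct boundary points, with
$$d(1,u),\ d(1,u')\ \ge\ 2\big((u|u')_1+\delta\big)+1.$$
Let $\ell$ bound their word lengths. For a vertex $o\in X$, an *$o$-push* is a map $\varphi:G_v\to G_v$ such that
$$d_\Gamma(x,\varphi x)\le\ell,\qquad d(o,\varphi x)\ge d(o,x)+1 .$$
Pushes exist for every $o$. One of $(o|xu)_x$ and $(o|xu')_x$ is at most $(u|u')_1+\delta$, so we can take $\varphi x\in\{xu,xu'\}$.

A geodesic from $o$ to $x$, followed by $\varphi x,\varphi^2x,\dots$, is a quasigeodesic with constants depending only on $\ell$. By the Morse lemma there is a constant $c_0$, independent of $o,\varphi,x,k$, with
$$(o\,|\,\varphi^kx)_x\le c_0.\tag{1}$$

**Lemma 5.1.** *There is an integer $L$ with the following property. Let $o$ be a vertex of $X$, let $h=d(o,\cdot)$, and let $\varphi$ be an $o$-push. Let $xx'$ be an edge of $\Gamma$ with $n=h(x)\ge L$. Then there are $k\le L$ and vertices*
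$$\varphi^kx=z_0,\ z_1,\ \dots,\ z_m=\varphi^kx'$$
*of $\Gamma$, with $d_\Gamma(x,z_i)\le L$ and $h(z_i)>n$, such that each consecutive pair satisfies one of the following.*

* *(i) The two vertices are adjacent in $\Gamma$.*
* *(ii) Both lie in some $\Gamma_e$ with $h>n-L$ on $B_e$. The set $K=\{y\in\Gamma_e:h(y)\le n\}$ lies within $d_\Gamma$-distance $L$ of $x$, and each of the two vertices lies in an infinite component of $\Gamma_e-K$.*

*Proof.* The assertion weakens as $L$ grows. Suppose it fails for every $L=j$, with data $o_j,h_j,\varphi_j,x_j,x_j',n_j$. Translate so that $x_j=1$. After passing to a subsequence, we may assume that:

* $x'_j=x'$ is constant;
* $o_j\to\omega\in\partial X$;
* for each $k$, the vertices $\varphi_j^k(1)=y_k$ and $\varphi_j^k(x')=y_k'$ are constant for large $j$.

The quasigeodesic rays $(y_k)$ and $(y'_k)$ converge to points $\xi,\xi'\in\partial X$. By (1), neither point is $\omega$.

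Call two vertices of $\Gamma$ *linked* if, for all large $j$, they are joined by a sequence $(z_i)$ satisfying the stated conditions with $x=1$, $h=h_j$ and $L=j$. This relation is symmetric and transitive.

*Claim. Each $\zeta\in\partial X-\{\omega\}$ has an open neighbourhood $V_\zeta$ in $X\cup\partial X$ in which any two vertices of $\Gamma$ are linked.*

Choose a neighbourhood $U$ of $\zeta$ whose closure misses $\omega$ and also misses the horoball with limit point $\omega$, if there is one. Let $U'$ be the union of $U$ and all horoballs meeting $U$.

Then $\omega\notin\overline{U'}$. Otherwise there are points $b_i\to\omega$ and $u_i\in U$ lying in a common horoball $B_i$. The products $(b_i|u_i)_1$ are bounded, so by quasiconvexity all $B_i$ meet a fixed ball. A subsequence of the $B_i$ is therefore constant. That horoball has limit point $\omega$ and meets $U$, a contradiction.

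Hence there is $c$ with $(o_j|y)_1\le c$ for all vertices $y\in U'$ and all large $j$. Equivalently,
$$h_j(y)\ge n_j+d(1,y)-2c\qquad(y\in U').\tag{2}$$
Let $Q$ be the closed ball of radius $2c$ about $1$ in $X$. Let $\widehat Q$ be the union of $Q$ and the finite components of all the graphs $\Gamma_e-Q$. It is finite, since the $\Gamma_e$ are infinite and connected and only finitely many meet $Q$. By hyperbolicity, $\zeta$ has an open neighbourhood $V_\zeta$ such that geodesics between its vertices lie in $U-\widehat Q$.

Join two vertices of $\Gamma\cap V_\zeta$ by a geodesic in $X$, and list the vertices $z_i$ of $\Gamma$ along it. By (2), $h_j(z_i)>n_j$. Two consecutive ones are either adjacent in $\Gamma$ or joined through a horoball $B_e\subset U'$. In the second case, (2) gives $h_j\ge n_j-2c$ on $B_e$ and $K\subset Q$. Both vertices avoid $\widehat Q$, so they lie in infinite components of $\Gamma_e-K$. Finally, $c$, $Q$ and the $z_i$ do not depend on $j$, so all bounds involving $L=j$ hold for large $j$. This proves the claim.

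By (H2), the claim assigns a linking class to each $\zeta\ne\omega$, and this class is locally constant in $\zeta$. Since $\partial X$ has no cut point, the class is constant. Thus $y_k$ and $y_k'$ are linked for some $k$. For large $j$ this contradicts the choice of the data. ∎

## 6. Proof of Theorem A

### Constants

There are finitely many orbits of blocks, so we may use the same $\ell$ and $L$ for all of them. Choose $L_1$ so that vertices of any $Y_e^v$ at distance at most $2L$ in $Y_v$ are at distance at most $L_1$ in $Y_e$. Put
$$R=\ell L+L+L_1+2.$$

By §4, every parabolic point satisfies (F) and at least one of (E), (R). Choose $N\ge2R+1$ large enough for (E) or (R) at every parabolic point $p$, and for (F) with every $K\subset Y_p$ of diameter at most $L_1$ in $Y_p$, including $K=\emptyset$. Up to the action of $G$, these are finitely many requirements.

We verify the criterion of Lemma 2.1. Fix a finite set $C\subset Y$. Let $W$ be an $N$-cover of $Y-C$ with a section at infinity $\sigma$.

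### Extending over one block

**Lemma 6.1.** *Let $v$ be a block, $o$ a vertex of $X_v$, $h=d(o,\cdot)$ and $n_0\ge L$. Let $\Omega$ be the subgraph of $Y_v$ induced on $\{h\ge n_0\}$. Assume:*

1. *Every vertex of $\Omega$ is at distance greater than $R$ from $C$ in $Y$.*
2. *Whenever $e=vp$ satisfies $d(o,B_e)>n_0-L$, the graph $Y_p$ misses $C$, and $\sigma$ extends over $Y_{e'}^p$ for every edge $e'\neq e$ at $p$.*

*Then $\sigma$ extends over $\Omega$.*

*Proof.* Choose an $o$-push $\varphi$. For $x\in\Omega$ we define $s(x)$, in the fibre over $x$, so that
$$s(x)\text{ is the transport of }s(\varphi x)\text{ along a geodesic of }Y_v.\tag{3}$$
When $h(x)$ is sufficiently large, $\sigma$ is a section on the $R$-ball about $x$, and we put $s(x)=\sigma(x)$. Then (3) defines the remaining values by downward induction on $h$. Since $h$ is proper, $s=\sigma$ outside a finite set.

Suppose $s$ is not a section. Choose an incompatible edge $xx'$ of $\Omega$ with $n=h(x)\le h(x')$ and $n$ maximal. Then $s$ is a section on the subgraph induced on $\{h>n\}$.

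The cover is trivial over the $R$-ball about $x$ in $Y$. Let $\tau$ be the section over this ball with $\tau(x)=s(x)$. Take $k$ and $z_0,\dots,z_m$ from Lemma 5.1. By (3), $s(z_0)=\tau(z_0)$. We show inductively that $s(z_i)=\tau(z_i)$.

A step of type (i) is immediate, since both vertices have $h>n$.

For a step of type (ii), write $e=vp$. We have $d(o,B_e)>n-L\ge n_0-L$, so assumption 2 applies. The restriction of $s$ extends $\sigma$ over $Y_e^v-K$. By Lemma 3.2, $\sigma$ extends over $Y_e^p-K$. Together with assumption 2, this shows that $\sigma|Y_p$ is $K$-regular. Since $K$ has diameter at most $L_1$ in $Y_p$, property (F) gives an extension $s_p$ of $\sigma$ over all of $Y_p$.

The vertices $z_{i-1},z_i$ lie in infinite components of $Y_e^v-K$. By Lemma 3.2, $s$ and $s_p$ are compatible along the rungs at these two vertices. Join $z_{i-1}$ to $z_i$ by the first rung, a path of length at most $L_1$ in $Y_e^p$, and the second rung. This path transports $s(z_{i-1})$ to $s(z_i)$, and it lies in the $R$-ball about $x$. Hence $s(z_i)=\tau(z_i)$.

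So $s$ and $\tau$ agree at $z_m=\varphi^kx'$. By (3) they agree at $x'$. Thus $s$ is compatible with the edge $xx'$, a contradiction. ∎

### Induction over the tree

Choose a nonempty finite subtree $T_0\subset T$ containing every $u$ for which $Y_u$ meets the $R$-neighbourhood of $C$. **The finite sets deleted below depend only on $C$, and not on $W$ or $\sigma$.**

*Step 1: $\sigma$ extends over $Y_v$ for every block $v\notin T_0$.*

This holds for all but finitely many $v$, since $\sigma$ is a section outside a finite set. Suppose it fails for some $v\notin T_0$, and take such a $v$ farthest from $T_0$. Let $e_0$ be the edge from $v$ towards $T_0$. Choose $o$ at depth $L$ in $B_{e_0}$, and put $n_0=L$. Then $\Omega=Y_v$, and assumption 1 of Lemma 6.1 holds.

If $e=vp$ has $d(o,B_e)>0$, then $e\ne e_0$. So $p$ and its other neighbours are farther from $T_0$ than $v$ is. By the choice of $v$, $\sigma$ extends over the graphs of those neighbours, and Lemma 3.2 gives assumption 2. Lemma 6.1 now extends $\sigma$ over $Y_v$, a contradiction.

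*Step 2: blocks $v\in T_0$.*

Fix $o\in Y_v$. Choose $n_0\ge L$ so large that assumption 1 holds and $n_0-L\ge d(o,B_e)$ for every edge $e$ of $T_0$ at $v$. Assumption 2 follows from Step 1 and Lemma 3.2. So $\sigma$ extends over $Y_v-D_v$, where $D_v=Y_v\cap\{h<n_0\}$ is finite.

*Step 3: parabolic points.*

Let $D_1$ be the $1$-neighbourhood of the union of $C$ and the sets $D_v$. Put $K_p=D_1\cap Y_p$. By Steps 1 and 2 and Lemma 3.2, $\sigma$ is $K_p$-regular at every parabolic point $p$.

If $K_p=\emptyset$, then (F) extends $\sigma$ over $Y_p$. For each of the finitely many other $p$, (E) or (R) extends $\sigma$ over $Y_p-D_p$ for a finite set $D_p$. Let $D_2$ be the union of $D_1$ and these sets $D_p$.

*Step 4: rungs.*

We now have an extension over $Y_u-D_2$ for every vertex $u$ of $T$. By uniqueness, all but finitely many of them are restrictions of $\sigma$. So together they differ from $\sigma$ at only finitely many vertices.

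Let $K_e\subset Y_e$ index the rungs that meet $D_2$. This set is finite, and it is empty for all but finitely many $e$. By Lemma 3.2, the extensions are compatible along all rungs over infinite components of $Y_e-K_e$. Each $Y_e$ is infinite and connected, so only finitely many rungs remain in total. Add their endpoints to $D_2$ to obtain $D$.

Then $\sigma$ extends over $Y-D$. By Lemma 2.1, $G$ is semistable. ∎

## 7. The remaining results

### Proof of Theorem B

Necessity is immediate. Suppose each $P\in\mathcal P$ is semistable in $G$.

If $G$ is finitely presented, then so is each $P$ [DGu], and hence each $P$ is accessible [Du]. So in both cases each $P$ is the fundamental group of a finite graph of groups with finite edge groups and finite or one-ended vertex groups. By [DS, Corollary 1.14], $G$ is hyperbolic relative to the collection $\mathcal Q$ of these one-ended vertex groups.

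Any two proper rays in a one-ended subgroup $Q\le P$ converge to the same end of $P$. Thus each $Q\in\mathcal Q$ is semistable in $G$. If $G$ is one-ended, Theorem A finishes the proof.

Now let $G$ be finitely presented. Split it over finite groups so that the vertex groups are finitely presented and finite or one-ended [Du]. Each $Q\in\mathcal Q$ is elliptic. Each one-ended vertex group $G'$ is hyperbolic relative to representatives of the conjugates of members of $\mathcal Q$ that it contains [B2, §10].

We check that such a conjugate $Q$ is semistable in $G'$. Form a tree of graphs $Y$ for this splitting, and let $Y'$ be the vertex graph of $G'$. Each component of $Y-Y'$ is attached along a uniformly bounded set. Collapsing each component to a point of its attaching set gives, for every $N$, a cellular map $\rho:Y[N]\to Y'[N']$ fixing $Y'$, for some $N'$.

The preimage under $\rho$ of a compact set lies in a compact set together with finitely many of these components. Consider a proper homotopy between rays in $Y'$. A sufficiently late tail of it is connected, meets $Y'$, and stays far from the attaching sets of those components. It therefore misses those components. So its composition with $\rho$ is proper, and $Q$ is semistable in $G'$.

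Hence $G'$ is semistable, either because $G'=Q$ or by Theorem A. Finally, Mihalik and Tschantz [MT] proved that a finite graph of finitely presented semistable groups with finitely generated edge groups has semistable fundamental group. ∎

### Proof of Theorem C

**Lemma 7.1.** *A finitely generated semistable group with more than one end is finitely presented.*

*Proof.* Let $G$ have more than one end, with Cayley graph $\Gamma$. Suppose $G$ is not finitely presented, and fix $N$. We show that $\Gamma[N]$ is not semistable.

By Stallings' theorem, $G$ acts on a tree with finite edge stabilizers and with a hyperbolic element $g$. An edge of the axis of $g$ determines a half-tree containing the attracting end. Let $A\subset G$ be its preimage under an orbit map. Only finitely many edges of $\Gamma$ leave $A$, and
$$gA\subset A,\qquad \bigcap_m g^mA=\emptyset,\qquad\bigcup_m g^{-m}A=G.$$

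Let $S$ be a finite connected subgraph containing every closed path of length at most $N$ that uses an edge leaving $A$. Put $N'=\max(N,|S|)$. Since $G$ is not finitely presented, some loop $\alpha$ at $1$ is essential in $\Gamma[N']$. Choose $m$ so large that $g^mS$ and $g^{-m}S$ are disjoint and $\alpha$ lies in $\Sigma=g^{-m}A-g^mA$.

Take a maximal tree of $\Gamma$ containing maximal trees of $g^{\pm m}S$. Use it to label the oriented edges by elements of $\pi_1(\Gamma[N'])$. The edges of $g^{\pm m}S$ have trivial labels. Now replace by $1$ the label of every edge with an endpoint outside $\Sigma$.

A closed path of length at most $N$ lies in $\Sigma$, misses $\Sigma$, or lies in one of $g^{\pm m}S$. In each case its new label is trivial. So the new label $\theta$ of a path is invariant under homotopy rel endpoints in $\Gamma[N]$. It is trivial on paths missing $\Sigma$, and $\theta(\alpha)\ne1$.

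Put $k=g^{2m}$. The sets $k^i\Sigma$ are pairwise disjoint. Let $\theta_i$ be the translate of $\theta$ by $k^i$, and let $\beta$ be a path from $1$ to $k$. The proper rays
$$r=\beta\cdot k\beta\cdot k^2\beta\cdots,\qquad r'=(\alpha\beta)\cdot k(\alpha\beta)\cdot k^2(\alpha\beta)\cdots$$
converge to the same end.

Suppose they are properly homotopic in $\Gamma[N]$, with tracks $\gamma_t$. We may assume the tracks are edge paths at integer times. Choose $i\ge0$ so that $\gamma_0$ misses $k^i\Sigma$. For large $t$, properness forces $\gamma_t$ to lie in $k^ig^mA$, so it also misses $k^i\Sigma$. Hence $\theta_i(r[0,t])=\theta_i(r'[0,t])$. But for large $t$ these two products differ by the insertion of the single nontrivial factor $\theta(\alpha)$, a contradiction. ∎

Now suppose all peripheral subgroups of $G$ are semistable. By Lemma 7.1, each is one-ended or finitely presented, and hence accessible. Each is also semistable in $G$. If $G$ is one-ended or finitely presented, it is semistable by Theorem B. Otherwise it is not semistable, by Lemma 7.1. ∎

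### Proof of Proposition D

We use the type of amalgam considered in [MS, arXiv v1, Example 1]. The peripheral subgroup is the lamplighter group $P=\mathbb Z/2\wr\mathbb Z$, which Mihalik [M3] showed is not semistable. The argument for the amalgam is direct.

Write elements of $P$ as pairs $(f,x)$ of a lamp configuration and a position. The generator $t$ moves the position, and the generator $a$ switches the lamp there. Let $B$ be a closed hyperbolic surface group, and let $c$ generate a maximal cyclic subgroup. Put
$$G=P*_{t=c}B.$$
This group is hyperbolic relative to $P$ [Da, Theorem 0.1]. It is one-ended, because both factors are one-ended and their intersection is infinite.

Let $\Gamma$ be the Cayley graph on $a$, $t$ and generators of $B$. Let $\Gamma_P\subset\Gamma$ be the Cayley graph of $P$ on $a,t$. Fix $N$. Every excursion of a path from $\Gamma_P$ returns to the coset of $\langle t\rangle$ from which it left. So there is $m$ with the following property. Replacing excursions by powers of $t$ turns each closed path of length at most $N$ that meets $\Gamma_P$ into a closed path of length at most $m$ in $\Gamma_P$.

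Let $\mathcal E$ be the finite set of $a$-edges of $\Gamma_P$ at vertices $(f,0)$ with $\operatorname{supp}f\subset[-m,m]$. Suppose a closed path of length at most $m$ in $\Gamma_P$ uses an edge of $\mathcal E$. Then all its configurations are supported in $[-m,m]$. Its edges in $\mathcal E$ are therefore exactly its switches of lamp $0$, and their number is even.

Consequently, the double cover of $\Gamma$ that exchanges sheets exactly along $\mathcal E$ is an $N$-cover. It has a section at infinity because $\mathcal E$ is finite. However, the loop
$$\alpha=(a\,t^{m+1}a\,t^{-m-1})^2$$
uses $\mathcal E$ exactly once, so there is no section over $\alpha$.

Given any finite $D$, translate the cover and the loop so that the loop misses $D$. The translated section at infinity does not extend over $\Gamma-D$. By Lemma 2.1 with $C=\emptyset$, $\Gamma[N]$ is not semistable. Since $N$ was arbitrary, neither is $G$. ∎
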